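# Uniqueness and non-degeneracy of bubbling solutions of the skew-symmetric Chern–Simons system without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mean-field blow-up for the skew-symmetric Chern–Simons system on a flat torus. We prove that solutions concentrating at a non-degenerate critical point of the reduced energy are locally unique and non-degenerate, with no further hypothesis and for arbitrary vortex numbers $N_1,N_2$. This was known for $N_1=N_2$ under a sign condition $D(q)<0$ and a compatibility condition. We also construct concentrating solutions in both new regimes, $N_1\ne N_2$ and $D(q)=0$. The main step is to show that the coupling constant is a quasi-analytic function of the neck length.

## 1. Introduction and results

Let $\Omega$ be a flat torus, and write $1'=2$, $2'=1$. Consider
$$\Delta u_i+\varepsilon^{-2}e^{u_{i'}}(1-e^{u_i})=4\pi\sum_{l=1}^{N_i}\delta_{p_{i,l}},\qquad i=1,2.\tag{1.1}$$
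Let $G$ be the Green function of $-\Delta$ with mean zero, and put $u_{0,i}=-4\pi\sum_lG(\cdot,p_{i,l})$. A solution is a pair with $u_i-u_{0,i}$ smooth. It is *non-degenerate* if the linearization of (1.1) at it has trivial kernel.

Let $q=(q_1,\dots,q_k)$ consist of distinct points that are not vortex points. A sequence of solutions with $\varepsilon\to0$ *concentrates at $q$* if, for $i=1,2$:

- $\max_\Omega u_i\to-\infty$;
- $\max_{B(q_j,r)}(u_i-2\ln\varepsilon)\to+\infty$ for all $j$ and all $r>0$;
- $u_i-2\ln\varepsilon\to-\infty$ locally uniformly on $\Omega\setminus\{q_1,\dots,q_k\}$.

This is the class considered in [3]. Put $m_i=2N_i/k$, $a_i=m_i-2$, and
$$\mathcal G(x_1,\dots,x_k)=\sum_j\Big(\frac{u_{0,1}(x_j)}{m_1}+\frac{u_{0,2}(x_j)}{m_2}\Big)+4\pi\sum_{j<l}G(x_j,x_l),$$
$$\Phi_i=u_{0,i}+2\pi m_i\sum_jG(\cdot,q_j),\qquad R_{ij}=\Phi_i+m_i\ln|\cdot-q_j|.$$
The function $R_{ij}$ is harmonic near $q_j$. We call $q$ *balanced* if $1/N_1+1/N_2=1/k$ and $R_{1j}(q_j)/a_1-R_{2j}(q_j)/a_2$ is independent of $j$. In that case $a_i=2N_i/N_{i'}$, and we set
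$$D_i=\lim_{\eta\to0}\Big(\int_{\Omega\setminus\bigcup B(q_j,\eta)}e^{\Phi_i}-\frac{2\pi}{a_i}\eta^{-a_i}\sum_je^{R_{ij}(q_j)}\Big).$$
This limit is finite if $a_i<2$, or if $a_i=2$ and $\nabla R_{ij}(q_j)=0$ for all $j$.

### Previous results

The known results concern $N_1=N_2=2k$. There $4\mathcal G$ is the function $G_1^*+G_2^*$ of [3, 6], and "balanced" is condition (C) of [3]. They involve a finite-part integral $D(q)$, which for $k=1$ is a combination of $D_1,D_2$ with positive coefficients.

- Huang and Zhang [7] showed, under additional assumptions on the sequence, that concentration forces $q$ to be balanced, $\nabla R_{ij}(q_j)=0$, and $D(q)\le0$.
- Huang [6] constructed solutions when, in addition, $\nabla^2\mathcal G(q)$ is invertible and $D(q)<0$. He left the case $N_1\neq N_2$ open.
- Cheng, Li and Zhang [3] proved local uniqueness and non-degeneracy when $q$ is a balanced non-degenerate critical point of $\mathcal G$ with $D(q)<0$.

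The scalar uniqueness theorems of Lin–Yan [9] and Bartolucci–Jevnikar–Lee–Yang [1] likewise require a leading coefficient to be non-zero. See [2] for Liouville systems.

### New results

**Theorem 1.** *Let $N_1,N_2,k\ge1$, and let $q$ be a non-degenerate critical point of $\mathcal G$. Suppose some sequence of solutions concentrates at $q$. Then $q$ is balanced, and there is a family of solutions $u_\varepsilon$, $0<\varepsilon<\varepsilon_0$, concentrating at $q$, such that:*

1. *every sequence concentrating at $q$ eventually coincides with $u_\varepsilon$;*
2. *every $u_\varepsilon$ is non-degenerate;*
3. *if $2T$ is the maximum of $u_{1,\varepsilon}-2\ln\varepsilon$ near $q_1$, then $\varepsilon^2\sim cT^de^{-(2+l/k)T}$ for some $c>0$ and integers $d$ and $l\geq1$.*

Thus Theorems 1.1 and 1.2 of [3] hold without the sign condition, without condition (C), and without $N_1=N_2$. The next two theorems show that the new cases occur.

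**Theorem 2.** *Let $N_1<N_2$, and let $q$ be a balanced non-degenerate critical point of $\mathcal G$. If $D_1<0$, the family of Theorem 1 exists, and $\varepsilon^2\sim ce^{-m_1T}$. If $D_1>0$, no sequence concentrates at $q$.*

*If $1/N_1+1/N_2=1/k$ and $N_2>2N_1$, for example $(N_1,N_2,k)=(4,12,3)$, then on every flat torus the first case occurs for suitable vortex points.*

**Theorem 3.** *Let $\Omega=\mathbb C/(\mathbb Z+\mathrm i\mathbb Z)$, and choose $p$ with $\wp(p)=\pi$. Take vortex points $\pm p$ for $u_1$ and $\pm\mathrm ip$ for $u_2$, with $k=1$ and $q=0$. Then $q$ is a non-degenerate critical point of $\mathcal G$, and $D_1=D_2=0$. The family of Theorem 1 exists, and $\varepsilon^2\sim cTe^{-6T}$.*

We do not give a general existence criterion when the leading coefficient vanishes.

**Method.** All concentrating solutions lie on one curve, parametrized by the neck length $T$, on which $\varepsilon^2=\kappa(T)e^{-2T}$. We continue $\kappa$ to a large complex domain and obtain a complete asymptotic expansion from its monodromy. By Phragmén–Lindelöf the expansion has a non-zero term, so $\varepsilon$ is eventually monotone in $T$. This last idea is Ilyashenko's, from his work on Dulac's problem [8].

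## 2. Concentrating sequences

Rescale $\Omega$ and $\varepsilon$ by a common factor so that the discs $B(q_j,4)$ are embedded, disjoint and free of vortex points. Put $w_i=u_i-2\ln\varepsilon$, $\lambda=\varepsilon^2$, and
$$f_i(w;\lambda)=e^{w_{i'}}-\lambda e^{w_1+w_2},\qquad F(w;\lambda)=e^{w_1}+e^{w_2}-\lambda e^{w_1+w_2}.$$
Then (1.1) becomes
$$-\Delta w_i=f_i(w;\lambda)-4\pi\sum_l\delta_{p_{i,l}},\tag{2.1}$$
which we consider for all real $\lambda$.

We use two known facts about $-\Delta U_i=e^{U_{i'}}$ on $\mathbb R^2$, with $e^{U_i}\in L^1$.

**(L1)** [4, 10] Every solution is radially decreasing about a common centre. Its masses $\hat m_i=\frac1{2\pi}\int e^{U_{i'}}$ satisfy $\hat m_i>2$ and $(\hat m_1-2)(\hat m_2-2)=4$, and $U_i=-\hat m_i\ln|y|+O(1)$ at infinity. Each such pair of masses is attained by exactly one solution, up to translation and scaling.

**(L2)** [11, Theorem 2.1] Let $U$ be radial. Suppose $-\Delta\varphi_i=e^{U_{i'}}\varphi_{i'}$, $\varphi(0)=0$ and $|\varphi|\le C(1+|y|)^{1/2}$. Then $\varphi$ is a linear combination of $\partial_1U$ and $\partial_2U$.

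When $q$ is balanced, $U$ denotes the radial solution with masses $m_1,m_2$ and $U_1(0)=0$, and $a=\min(a_1,a_2,1)$.

For $x_j$ near $q_j$, put $B_j=B(x_j,1)$, $r=|x-x_j|$ and $M_{ij}=\frac1{2\pi}\int_{B_j}f_i$. In $B_j$, a solution of (2.1) has the form
$$w_i(x)=\frac1{2\pi}\int_{B_j}\ln\frac1{|x-x'|}f_i(x')\,dx'+h_{ij}(x),\qquad h_{ij}\text{ harmonic}.\tag{2.2}$$
Integrate $\nabla F=f_1\nabla w_2+f_2\nabla w_1$ over $B_j$, and do the same for its scalar product with $x-x_j$. The logarithmic potentials contribute $0$ and $-2\pi M_{1j}M_{2j}$ respectively, because the gradient of the kernel is odd. Since $F=f_1+f_2+\lambda e^{w_1+w_2}$, we obtain the Pohozaev identities
$$\sum_i\int_{B_j}f_{i'}\nabla h_{ij}=\int_{\partial B_j}F\nu,\tag{2.3}$$
$$2\pi\big[(M_{1j}-2)(M_{2j}-2)-4\big]=2\lambda\int_{B_j}e^{w_1+w_2}+\sum_i\int_{B_j}f_{i'}\,r\partial_rh_{ij}-\int_{\partial B_j}F.\tag{2.4}$$

**Lemma 4.** *Suppose a sequence concentrates at $q$. Then $q$ is balanced. Let $x_j$ be a maximum point of $w_1$ near $q_j$, and put*
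$$T_j=\tfrac12w_1(x_j),\qquad T=T_1,\qquad V_{ij}(y)=w_i(x_j+e^{-T_j}y)-2T_j.$$

1. *$V_{ij}\to U_i$ in $C^2_{\rm loc}$. For $|y|\le e^{T_j}$ we have $e^{V_{ij}}\le C(1+|y|)^{-2-a/2}$ and $|y||\nabla V_{ij}|\le C$. Outside $\bigcup B_j$ we have $e^{w_i}\le Ce^{-aT/2}$.*
2. *$\beta_{ij}:=M_{ij}-m_i=O(e^{-cT})$ for some $c>0$, and $T_j-T\to\tau_j^*:=(R_{i1}(q_1)-R_{ij}(q_j))/a_i$.*

*Proof.* We have $f_i=(1+o(1))e^{w_{i'}}$ uniformly, and $\int_\Omega f_i=4\pi N_i$. Along a subsequence $M_{ij}\to m_{ij}$, where $\sum_jm_{ij}=2N_i$. Let $\bar w_i$ be the mean of $w_i$. By Green's formula, $h_{ij}-\bar w_i$ converges in $C^1$, and $w_i\le\bar w_i+C$ outside the discs. Hence (2.4) gives $(m_{1j}-2)(m_{2j}-2)=4$.

First rescale at a maximum point of $\max(w_1,w_2)$ near $q_j$. Both rescaled components are bounded above and have bounded Laplacian. By Harnack's inequality, along a subsequence each is locally bounded or tends to $-\infty$. If one tended to $-\infty$, the other would converge to an entire harmonic function bounded above, hence to a constant. This contradicts $\int e^{w_i}\le C$.

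So the maxima of $w_1$ and $w_2$ near $q_j$ differ by $O(1)$. The same argument then shows that $(V_{1j},V_{2j})$ converges to an entire solution centred at $0$. Its masses are at most $m_{ij}$, exceed $2$, and satisfy the same quadratic relation. They therefore equal $m_{ij}$.

Let $\tilde f_i=-\Delta V_{ij}$. By (2.2),
$$V_{ij}(y)=\frac1{2\pi}\int_{|y'|<e^{T_j}}\ln\frac{|y'|}{|y-y'|}\,\tilde f_i(y')\,dy'+O(1).$$
The kernel is at most $\ln(1+|y|)+\ln^+|y-y'|^{-1}$. The function $\tilde f_i$ is bounded, and its mass outside a large ball is eventually as small as we wish. Thus $V_{ij}\le-(m_{ij}-\eta)\ln(1+|y|)+C_\eta$ for every $\eta>0$. Differentiating (2.2) now gives $|y||\nabla V_{ij}|\le C$.

Evaluating (2.2) at $x_j$ gives
$$-\bar w_i=(M_{ij}-2)T_j+(h_{ij}(x_j)-\bar w_i)-V_{ij}(0)-\frac1{2\pi}\int\tilde f_i\ln|y|\,dy.\tag{2.5}$$
The last three terms converge. So $(m_{1j}-2)/(m_{2j}-2)=\lim\bar w_1/\bar w_2$ is independent of $j$. It follows that $m_{ij}=m_i$, $a_1a_2=4$, $T_j/T\to1$ and $\bar w_i\sim-a_iT$. This proves (1) and $1/N_1+1/N_2=1/k$.

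By (1), (2.4) and $\lambda>0$,
$$\sum_j\beta_{ij}=O(e^{-cT}),\qquad\sum_i\ln(1+\beta_{ij}/a_i)\ge-Ce^{-cT}.$$
Sum the inequality over $j$ and use $\ln(1+s)\le s-s^2/4$ for small $s$. This gives $\sum\beta_{ij}^2=O(e^{-cT})$.

Now (2.5) reads $-\bar w_i=a_iT_j+R_{ij}(q_j)-C_i+o(1)$, with $C_i$ independent of $j$. This proves (2) for both values of $i$, so $q$ is balanced. The limits do not depend on the subsequence. ∎

## 3. An integral system

In Sections 3–5, $q$ is a balanced non-degenerate critical point of $\mathcal G$. We do not assume that any sequence concentrates at $q$. Fix $\gamma\in(0,a/8]$.

Write $y=e^t\nu$ with $\nu=(\cos\theta,\sin\theta)$. Let $\mathcal A$ be the Wiener algebra of functions $v=\sum_l[v]_le^{\mathrm il\theta}$, with norm $\|v\|=\sum|[v]_l|\le C\|v\|_{C^1}$. Put $v^\perp=v-[v]_0$.

Choose a smooth cutoff $\chi_0$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $\mathbf x=(x_j)$ near $q$, set
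$$\Psi(\xi)=\xi+\sum_j\chi_0(|\xi-q_j|)(x_j-q_j),\qquad J=\det D\Psi,\qquad G_{\mathbf x}(\xi,\xi')=G(\Psi\xi,\Psi\xi').$$
The function $G$ is real-analytic apart from its logarithm, and $\Psi\xi-\Psi\xi'=\xi-\xi'+O(|\mathbf x-q||\xi-\xi'|)$. Hence $J$, $u_{0,i}\circ\Psi$ and $G_{\mathbf x}$ extend holomorphically to complex $\mathbf x$ near $q$. The extension of $G_{\mathbf x}$ and its gradient obey the usual bounds for $G$ and $\nabla G$. Let $\Omega_0=\Omega\setminus\bigcup B(q_j,1)$.

### Coordinates

We describe a pair $w$ by $T$ and the following data:

- $\mathbf x$, $\ \tau_j=T_j-T$, $\ \kappa=\lambda e^{2T}$ and $\alpha_{ij}=V_{ij}|_{y=0}$, so that $\tau_1=\alpha_{1j}=0$;
- the inner sources $g_{ij}=-|y|^2\Delta V_{ij}$, regarded as maps $(-\infty,T_j]\to\mathcal A$;
- the outer sources $\phi_i=-J\,(\Delta w_i)\circ\Psi\in C(\Omega_0)$, with the Dirac masses omitted;
- two constants $E_i$, specified below.

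From such data define
$$\mu_{ij}=\sum_le^{\mathrm il\theta}\int e^{-|l|(T_j-t)}[g_{ij}(t)]_l\,dt,\qquad\beta_{ij}=[\mu_{ij}]_0-m_i,$$
$$O_i=E_i+u_{0,i}\circ\Psi+\int_{\Omega_0}G_{\mathbf x}(\cdot,\xi')\phi_i(\xi')\,d\xi'+\sum_j\int_0^{2\pi}G_{\mathbf x}(\cdot,q_j+\nu)\mu_{ij}\,d\theta,$$
$$H_{ij}=O_i+\frac1{2\pi}\int_0^{2\pi}\ln|\cdot-q_j-\nu|\,\mu_{ij}\,d\theta\quad\text{on }\overline{B(q_j,1)}.$$
The logarithms cancel in $H_{ij}$. So $H_{ij}\in C^1(\overline{B(q_j,1)})$ and $e^{O_i}\in C(\Omega_0)$ depend holomorphically on $(E,\mathbf x,\phi,\mu)$. We write $[H_{ij}]_l$ for the Fourier coefficients on the boundary circle. Define the potential $\mathcal Kg$ by
$$[\mathcal Kg(t)]_0=-\int_{t'<t}(t-t')[g(t')]_0\,dt',\qquad[\mathcal Kg(t)]_l=\frac1{2|l|}\int e^{-|l||t-t'|}[g(t')]_l\,dt'\quad(l\ne0).$$

The measure $\mu_{ij}\,d\theta$ is the balayage of the source in $B_j$ onto $\partial B_j$. Apply Green's formula to the function obtained from $w_i$ by harmonic replacement in the discs. It shows that, for a unique constant $E_i$,
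$$w_i\circ\Psi=O_i-a_iT\ \text{ on }\Omega_0,\qquad h_{ij}\circ\Psi=H_{ij}-a_iT.\tag{3.1}$$
Expanding (2.2) in Fourier series gives
$$V_{ij}(t)=\alpha_{ij}+\mathcal Kg_{ij}(t)+\sum_{l\ne0}e^{-|l|(T_j-t)}[H_{ij}]_le^{\mathrm il\theta}.\tag{3.2}$$

### The equations

We now regard the data as unknowns and take (3.2) as the definition of $V_j=(V_{1j},V_{2j})$. Put $\tilde O_i=O_i-a_iT$. Introduce multipliers $b_j\in\mathbb R^2$ and a parameter $S$. Fix a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in $[0,1]$. The system is
$$g_{ij}=e^{2t}f_i(V_j;\kappa e^{2\tau_j})+\delta_{i2}\,\chi(t)\,b_j\cdot\nu,\tag{E1}$$
$$\phi_i=Jf_i(\tilde O;\kappa e^{-2T}),\tag{E2}$$
$$\int e^{-t}[g_{1j}]_{\pm1}\,dt+2e^{-T_j}[H_{1j}]_{\pm1}=0,\tag{E3}$$
$$\alpha_{ij}+\int t\,[g_{ij}]_0\,dt-a_i\tau_j-\beta_{ij}(S+\tau_j)-[H_{ij}]_0=0,\tag{E4}$$
$$2\pi\sum_j\beta_{ij}+\int_{\Omega_0}\phi_i=0,\tag{E5}$$
$$\int_{\partial B(q_j,1)}\big(\mu_{1j}\nabla H_{2j}+\mu_{2j}\nabla H_{1j}-F(\tilde O;\kappa e^{-2T})\nu\big)\,d\theta=0.\tag{E6}$$
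The coordinates of a solution of (2.1) satisfy this system with $S=T$ and $b=0$. Indeed, (E3) says $\nabla w_1(x_j)=0$, (E4) is (2.2) evaluated at $x_j$, (E5) expresses the total mass, and (E6) is (2.3).

Conversely, take a real solution with $S=T$. Define $w$ by (3.1) outside the discs and by (3.2) inside. By (E5), $H_{ij}$ is harmonic. By (E4), $w_i$ equals $h_{ij}$ plus the logarithmic potential of the inner source. That source and its balayage have the same exterior potential, so $w$ is $C^1$ across the circles. It solves (2.1) up to the multiplier term.

By the computation that gave (2.3), the left side of (E6) equals
$$\sum_i\int_{B_j}(-\Delta w_i-f_i)\nabla w_{i'}=e^{T_j}\iint\chi\,(b_j\cdot\nu)\nabla_yV_{1j}\,dt\,d\theta.\tag{3.3}$$
If $V_{1j}$ is $C^1$-close to the strictly decreasing function $U_1$ on $0\le t\le1$, this forces $b_j=0$. In that case $w$ solves (2.1) with $\lambda=\kappa e^{-2T}$.

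### The limit system

Let $X=L^1(\mathbb R,(e^{-t}+e^{\gamma t})dt;\mathcal A)$. Modify (E1) and (E3)–(E6) as follows. Take $g_{ij}\in X$, and put
$$V_{ij}=\alpha_{ij}+\mathcal Kg_{ij},\qquad\mu_{ij}=\int_{\mathbb R}[g_{ij}]_0\,dt,\qquad\phi=0.$$
Omit the last terms of (E3) and (E6). We call the result the *limit system*.

When $\beta=0$, the left side of the limit equation (E6) is $2\pi m_1m_2\nabla_{x_j}\mathcal G(\mathbf x)$. Since $q$ is critical and balanced, the limit system has the solution
$$g_{ij}=e^{2t+U_{i'}},\quad\alpha_{2j}=U_2(0),\quad b=0,\quad\mathbf x=q,\quad\tau=\tau^*,\quad\kappa=0,\quad E=E^*,$$
where $E^*$ is determined by (E4) with $j=1$.

Let $Y\in X^{2k}\times\mathbb C^{6k+2}$ be the deviation of $(g,\alpha,b,\mathbf x,\tau,\kappa,E)$ from this point. There are also $6k+2$ scalar equations. Since $\|\mathcal Kg(t)\|\le C(1+t_+)\|g\|_X$, the limit system has the form
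$$\mathcal F(Y)+S\,\mathcal BY=0.$$
Here $\mathcal F$ is holomorphic near $0$, with $\mathcal F(0)=0$. The finite-rank operator $\mathcal B$ places $-\beta_{ij}$ in (E4).

**Lemma 5.** *There are $S_0,d_0>0$ such that, for $|S|\ge S_0$, the operator $\mathcal L(S)=\mathcal F'(0)+S\mathcal B$ is invertible and $\|\mathcal L(S)^{-1}\|\le C|S|^{d_0}$.*

*Proof.* The derivatives $\partial_t\mathcal Kg$ and $\partial_\theta\mathcal Kg$ are bounded in $\mathcal A$ by $C\|g\|_X$. Hence $g\mapsto e^{2t+U_i}\mathcal Kg$ is compact on $X$, and $\mathcal L(S)$ is Fredholm of index zero.

Let $\dot Y$ lie in its kernel. Fix $j$ and put $\varphi_i=\dot\alpha_{ij}+\mathcal K\dot g_{ij}$. Then $\varphi$ grows at most logarithmically, $\varphi_1(0)=0$, $\nabla\varphi_1(0)=0$, and
$$-\Delta\varphi_i-e^{U_{i'}}\varphi_{i'}=-\dot\kappa e^{2\tau_j^*}e^{U_1+U_2}+\delta_{i2}|y|^{-2}\chi\,\dot b_j\cdot\nu.$$
Multiplying by $\nabla U_{i'}$, summing over $i$ and integrating gives $\dot b_j=0$. Next use the multiplier $y\cdot\nabla U_{i'}+2$, which tends to $-a_{i'}$ at infinity. This gives
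$$a_2\dot\beta_{1j}+a_1\dot\beta_{2j}=\frac{\dot\kappa e^{2\tau_j^*}}\pi\int e^{U_1+U_2}.$$
By (E5), $\sum_j\dot\beta_{ij}=0$. Hence $\dot\kappa=0$.

Let $\Xi$ be the radial solution of $-\Delta\Xi_i=e^{U_{i'}}\Xi_{i'}$ with $\Xi(0)=(0,1)$. It grows at most logarithmically. The ODE shows that $\Xi_1$ decreases from $0$ and $\Xi_2$ increases from $1$. So the numbers $d_i=\frac1{2\pi}\int e^{U_{i'}}\Xi_{i'}$ satisfy $d_1>0>d_2$.

By (L2) and $\nabla\varphi_1(0)=0$, we have $\varphi=\dot\alpha_{2j}\Xi$. Thus $\dot\beta_{ij}=d_i\dot\alpha_{2j}$ and $\sum_j\dot\alpha_{2j}=0$. Since $\nabla^2\mathcal G(q)$ is invertible, (E6) gives $|\dot{\mathbf x}|\le C|\dot\alpha|$. Then (E4) gives
$$a_i\dot\tau_j+\dot E_i+Sd_i\dot\alpha_{2j}=O(|\dot\alpha|),$$
uniformly in $S$. Eliminate $\dot\tau_j$ and subtract the average over $j$:
$$S(d_1/a_1-d_2/a_2)\dot\alpha_{2j}=O(|\dot\alpha|).$$
For large $|S|$ this forces $\dot\alpha=0$. Since $\dot\tau_1=0$, it follows that $\dot Y=0$.

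Finally, $\mathcal B$ has finite rank, so $\mathcal L(S)^{-1}$ is a rational function of $S$. This gives the bound. ∎

## 4. Necks of complex length

Put $\omega=2\pi k$, so that $e^{\mathrm i\omega m_i}=1$. Fix an integer $K\geq 0$ and a large integer $n$. Take complex parameters $T,S,\zeta,z_1,\dots,z_K$ with
$$\operatorname{Re}T>2n,\qquad\operatorname{Re}\zeta\ge0,\qquad|\zeta|<2\omega.$$
For each $j$, replace the interval $(-\infty,T_j]$ by the parameter interval $s\in(-\infty,n+K+1]$. On it define continuous, piecewise linear functions $t(s)$ and $\ell(s)$ as follows:

- for $s\le n$, $t=\ell=s$;
- on $[n+p-1,n+p]$, $1\le p\le K$, the increments of $t$ and $\ell$ are $\zeta$ and $z_p\zeta$;
- on the last unit interval, both increments are $T+\tau_j-n$.

We call $s>n$ the *tail*. In the formulas of Section 3 make these replacements:

- $dt$ becomes $d\ell$, and the factor $t$ in (E4) becomes $\ell$;
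- $|t-t'|$ becomes $t(\max(s,s'))-t(\min(s,s'))$;
- $T$ becomes $T+K\zeta$, and $T_j$ becomes $T+K\zeta+\tau_j$;
- $[\mathcal Kg_{ij}]_0$ becomes $m_i(\ell-t)-\int_{s'<s}(\ell(s)-\ell(s'))[g_{ij}(s')]_0\,d\ell(s')$.

We set $\chi=0$ on the tail. For real data, with $\zeta>0$ and all $z_p=1$, this is a reparametrization of the system of Section 3 with neck length $T+K\zeta$.

The unknown is $Z=(Y,Z')$. The component $g_{ij}\in X$ of $Y$ enters the formulas only through $t\le n$, and for $t>n$ its equation (E1) is replaced by $g_{ij}=0$. The component $Z'$ consists of $\phi$ and the tails of the $g_{ij}$, which are continuous $\mathcal A$-valued functions on each closed unit interval. We use the norm
$$\|Z\|=\|Y\|+e^{\gamma n}\sup\|Z'\|.$$

**Lemma 6.** *There is $\varrho>0$ with the following property. Suppose $L\le e^{\gamma n/8}$ bounds both $|S|$ and $n+\int_{\rm tail}|d\ell|$. For large $n$, the system has the form*
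$$\mathcal F(Y)+S\mathcal BY=\mathcal E_1(Z),\qquad Z'=\mathcal E_2(Z),\tag{4.1}$$
*where $\|(\mathcal E_1,\mathcal E_2)\|\le e^{-\gamma n/2}$ on the ball $\|Z\|\le\varrho n/L$. The maps $\mathcal E_1,\mathcal E_2$ are holomorphic in $Z$ and in the parameters. For each $Z$ they are continuous up to $\operatorname{Re}\zeta=0$.*

*Proof.* Since $\operatorname{Re}t(s)$ is non-decreasing, all exponential kernels have modulus at most $1$. The tails, and the unused parts $t>n$ of the $X$-components, contribute $O(L^2e^{-\gamma n})$ to every integral. For $t\le n$, the non-zero modes in $\mu_{ij}$ and in the last sum of (3.2) carry a factor $O(e^{-n})$. Also $e^{\tilde O_i}=O(e^{-2an})$.

Therefore (E3)–(E6), and (E1) for $t\le n$, differ from their limit versions by $O(L^2e^{-\gamma n})$. The right side of (E2) is $O(e^{-2an})$. For $t>n$, the right side of the limit version of (E1) has $X$-norm at most
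$$C\int_n^\infty e^{(\gamma-a+C\varrho)t}\,dt\le Ce^{-\gamma n},$$
provided $\varrho$ is small.

On the tail, $V_{ij}^\perp$ is bounded in $\mathcal A$, and
$$[V_{ij}]_0+m_it=\alpha_{ij}+\ell\Big(m_i-\int_{s'<s}[g_{ij}]_0\,d\ell\Big)+\int_{s'<s}\ell\,[g_{ij}]_0\,d\ell=O(1+\varrho n).$$
So the right side of (E1) on the tail is $O(e^{-an+C\varrho n})=O(e^{-2\gamma n})$. This proves the bound.

The maps are locally bounded and are holomorphic coefficient by coefficient, so they are holomorphic. Continuity in $\zeta$ follows by dominated convergence in the Fourier sums. ∎

Put $\sigma=\gamma/(32(d_0+1))$, and restrict the parameters by
$$|T|<e^{\sigma n},\qquad S_0<|S|<e^{\sigma n},\qquad|z_p|<e^{\sigma n}.\tag{4.2}$$
For $n\ge n_K$, Lemma 6 applies with $L=e^{2\sigma n}$, on a ball of radius at least $e^{-\gamma n/16}$. Rewrite (4.1) as
$$Z=\Big(\mathcal L(S)^{-1}\big[\mathcal E_1(Z)-\mathcal F(Y)+\mathcal F'(0)Y\big],\ \mathcal E_2(Z)\Big).\tag{4.3}$$
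Here $\|\mathcal L(S)^{-1}\|\le Ce^{\gamma n/32}$. By Cauchy's estimates, the right side has Lipschitz constant at most $\frac12$ on $\|Z\|\le e^{-\gamma n/8}$. Its value at $0$ is $O(e^{-15\gamma n/32})$. The contraction principle gives the following.

**Lemma 7.** *Under (4.2), for $n\ge n_K$, the system has exactly one solution with $\|Z\|\le e^{-\gamma n/8}$. This solution satisfies $\|Z\|\le e^{-\gamma n/3}$. It is holomorphic in the parameters, continuous up to $\operatorname{Re}\zeta=0$, and real for real parameters.*

Write $\kappa_{n,K}(T,S,\zeta,z)$ for its $\kappa$-component. Define $\operatorname{Var}f(T)=f(T+\mathrm i\omega)-f(T)$.

**Proposition 8.** *The functions $\kappa_{n,0}$ define a single holomorphic function $\kappa(T,S)$, with $|\kappa|\le1$, on*
$$\operatorname{Re}T>T_0,\qquad|S|>S_0,\qquad\max(|T|,|S|)<e^{\sigma\operatorname{Re}T/3}.\tag{4.4}$$
*If also $|\operatorname{Im}T|\le\omega$ and $\operatorname{Re}T$ is large in terms of $K$, then*
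$$|\operatorname{Var}^K\kappa(T,S)|\le2^Ke^{-\sigma K\operatorname{Re}T/3},\tag{4.5}$$
*where $\operatorname{Var}$ acts on $T$ only.*

*Proof.* Let $K=0$, and let $T,S$ be real and admissible for both $n$ and $n+1$. Moving the cut from $n$ to $n+1$ multiplies $\|Z\|$ by at most a constant. So $\kappa_{n,0}=\kappa_{n+1,0}$ by Lemma 7. By the identity theorem this equality holds on the common complex domain, which is connected. The intersection of the domains for $n<n'$ lies in all the intermediate domains, so the functions glue. Choosing $n$ with $2n<\operatorname{Re}T\le3n$ shows that they cover (4.4).

We claim that, with this $n$,
$$\kappa_{n,K}(T,S,\mathrm i\omega,z)=\kappa\Big(T+\mathrm i\omega\sum_pz_p,\ S\Big)\qquad\text{for }z\in\{0,1\}^K.\tag{4.6}$$

First let $z=(1,\dots,1)$. For real $T,S$ and $\zeta>0$, reparametrization and uniqueness give $\kappa_{n,K}(T,S,\zeta,z)=\kappa_{n,0}(T+K\zeta,S)$. By the identity theorem and continuity, this persists for complex $T,S$ and for $\zeta=\mathrm i\omega$.

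Now let $\zeta=\mathrm i\omega$ and $z_p=0$. The $p$-th segment has $d\ell=0$, so it enters no integral. Deleting it shifts $t$ on the later segments, and also $T+K\zeta$, by $\mathrm i\omega$. These quantities enter the equations only through exponentials of period $\mathrm i\omega$. The restricted solution therefore solves the system with $K-1$ inserted segments, and by uniqueness it has the same $\kappa$. Deleting all such segments proves (4.6).

By (4.6),
$$\operatorname{Var}^K\kappa(T,S)=\int_{[0,1]^K}\partial_{z_1}\cdots\partial_{z_K}\kappa_{n,K}(T,S,\mathrm i\omega,z)\,dz.$$
Cauchy's estimate on the polydisc $|z_p|<e^{\sigma n}$ bounds the integrand by $(e^{\sigma n}-1)^{-K}$. ∎

## 5. Quasi-analyticity

The next lemma, of Cauchy–Heine type, turns (4.5) into an expansion.

**Lemma 9.** *Let $K,l_0\ge1$ be integers and $M=(l_0-\frac12)/k$. Let $f$ be holomorphic near the half-strip $\operatorname{Re}\xi\ge0$, $|\operatorname{Im}\xi|\le K\omega$, with $|f|\le1$ there. Suppose $|\operatorname{Var}^Kf(\xi)|\le e^{-M\operatorname{Re}\xi}$ on $\Gamma=[0,\infty)-\mathrm i\omega/2$. Then for real $T\ge1$,*
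$$f(T)=\sum_{0\le l<l_0}P_l(T)e^{-lT/k}+O(e^{-MT}),$$
*where the $P_l$ are polynomials of degree less than $K$. Their coefficients and the implied constant are bounded in terms of $K,l_0,k$.*

*Proof.* Let $W(u)=(e^{u/k}-1)^{-1}$. Let $P$ be the polynomial of degree $K-1$ with $P(-\mathrm ip\omega)=0$ for $1\le p<K$ and $P(-\mathrm iK\omega)=1$. Let $I_p$ be the segment from $-\mathrm i\omega/2$ to $\mathrm i(p-\frac12)\omega$.

For $0\le p\le K$, apply the residue theorem to $f(\xi)P(\xi-T-\mathrm ip\omega)W(\xi-T)$ between $\Gamma$ and $\Gamma+\mathrm ip\omega$. The only non-zero residue is $kf(T)$, which occurs for $p=K$ at $\xi=T$. Sum these identities with weights $c_p=(-1)^{K-p}\binom Kp$. The integrals over the lower edge cancel, because the $K$-th difference of $P$ vanishes. We obtain
$$-\mathrm i\omega f(T)=\int_\Gamma\operatorname{Var}^Kf(\xi)\,(PW)(\xi-T)\,d\xi+\sum_pc_p\int_{I_p}f(\xi)P(\xi-T-\mathrm ip\omega)W(\xi-T)\,d\xi.$$

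Insert $W(u)=-\sum_{0\le l<l_0}e^{lu/k}+e^{l_0u/k}W(u)$. The finite sum produces the terms $P_l(T)e^{-lT/k}$, and the integrals converge because $l/k<M$. On all the contours,
$$|e^{l_0u/k}W(u)|\le Ce^{M\operatorname{Re}u-|\operatorname{Re}u|/(2k)},\qquad u=\xi-T.$$
So the remainder is $O(e^{-MT})$. ∎

From now on write $\kappa(T)=\kappa(T,T)$.

**Proposition 10.** *Either $\kappa(T)\equiv0$, or there are $c\ne0$ and integers $d$ and $l\geq1$ such that*
$$\kappa(T)\sim cT^de^{-lT/k},\qquad\kappa'(T)/\kappa(T)\to-l/k\qquad(T\to+\infty).$$

*Proof.* Given $M$ as in Lemma 9, choose $K\ge3M/\sigma$. Put $T_S=(3/\sigma)\ln|S|+C_K$ with $C_K$ large. By Proposition 8, Lemma 9 applies to $2^{-K}\kappa(T_S+\cdot,S)$. For real $T\ge T_S+1$ it gives
$$\kappa(T,S)=\sum_{0\le l<kM}P_l(T,S)e^{-lT/k}+O(|S|^{C_M}e^{-MT}).$$
Here $P_l$ is a polynomial in $T$, of degree less than $K$, whose coefficients are $O(|S|^{C_M})$.

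By uniqueness of asymptotic expansions, these coefficients do not depend on $M$. They can be extracted one at a time, in order of dominance, as limits for $T\to\infty$ that are locally uniform in $S$. So they are holomorphic in $|S|>S_0$. Having polynomial growth, they are meromorphic at infinity. Setting $S=T$ gives
$$\kappa(T)=\sum_{0\le l<kM}Q_l(T)e^{-lT/k}+O(T^{C_M}e^{-MT}),\tag{5.1}$$
where $Q_l(T)=P_l(T,T)$ is meromorphic at infinity.

Suppose all $Q_l$ vanish identically. For large $C$, the function $f(\xi)=\kappa(\xi+\sqrt\xi+C)$ is holomorphic in $\operatorname{Re}\xi>0$, continuous up to the boundary, and bounded by $1$, by (4.4). It decays faster than every exponential on the positive axis. By Phragmén–Lindelöf in the two quadrants, $e^{M\xi}f(\xi)$ is bounded. By the maximum principle in the half-plane, it is bounded by $1$. Letting $M\to\infty$ gives $\kappa\equiv0$.

Otherwise, let $Q_l\sim cT^d$ be the first non-zero coefficient. We have $l\ge1$, because $\kappa$ is exponentially small by Lemma 7. By Cauchy's estimates, the remainder in (5.1) has a polynomially bounded second derivative. By interpolation, its first derivative is $O(T^Ce^{-MT/2})$. Taking $M>2l/k$ proves both assertions. ∎

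## 6. Proof of Theorem 1

By Lemma 4, $q$ is balanced, so Sections 3–5 apply.

**The curve.** For large real $T$, choose $n$ with $2n<T<3n$. Let $Z(T)$ be the solution of Lemma 7 with $K=0$ and $S=T$. Since $Z(T)$ is exponentially small,
$$\sup_{t\le T_j}\|\alpha_{ij}+\mathcal Kg_{ij}-U_i\|\to0,\tag{6.1}$$
and the same holds for the first derivatives in $t$ and $\theta$. The last sum in (3.2) is $O(e^{t-T_j})$.

By Section 3, $Z(T)$ therefore defines a solution $w^T$ of (2.1) with
$$\lambda(T)=\kappa(T)e^{-2T}.$$
This solution does not depend on $n$, as in the proof of Proposition 8.

We have $V_{ij}=U_i+O(1)$ in the discs, $V_{ij}\to U_i$ in $C^2_{\rm loc}$, and $w_i^T\le-a_iT+C$ outside the discs. By (E3), $x_j$ is the unique maximum point of $w_1^T$ near $q_j$, and this maximum is non-degenerate. If $\kappa>0$, then $u=w^T+\ln\lambda(T)$ solves (1.1) with $\varepsilon^2=\lambda(T)$. It satisfies $u_i\le\ln\kappa+C$ and concentrates at $q$ as $T\to\infty$.

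**Every concentrating sequence lies on the curve.** Let $(T,Z)$ be its coordinates, with $2n<T<3n$. By Lemma 4,
$$\|g_{ij}(t)\|\le C\min(e^{2t},e^{-at/2}),\qquad\phi=O(e^{-aT/2}),\qquad\kappa=e^{u_1(x_1)}\to0.$$
Lemma 4 and dominated convergence give $\|Z\|\to0$. For the component $E$, use (E4) and $\beta_{ij}T\to0$.

Lemma 6 applies with $L=4n$, on a ball of fixed radius. Since $\mathcal BY=O(e^{-cn})$ by Lemma 4, we get $\mathcal F(Y)+S_0\mathcal BY=O(e^{-c'n})$. As $\mathcal L(S_0)$ is invertible and $Y\to0$, it follows that $Y=O(e^{-c'n})$.

Now (4.3) gives $\|Z\|\le CT^{d_0}(\|Y\|^2+e^{-\gamma n/2})$. The quadratic term can be absorbed, so eventually $\|Z\|\le e^{-\gamma n/8}$. By Lemma 7, $w=w^T$.

**Uniqueness and the rate.** Since a concentrating sequence exists, $\kappa(T)>0$ for some arbitrarily large values of $T$. So the second case of Proposition 10 holds, with $c>0$, and
$$\lambda'(T)/\lambda(T)\to-2-l/k.$$
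Thus $\lambda'<0$ on a half-line, and $\lambda$ maps that half-line bijectively onto an interval $(0,\varepsilon_0^2)$. This defines $u_\varepsilon$ and proves (1) and (3).

**Non-degeneracy.** Fix a large $T$, and let $\varphi$ be a real solution of the linearized system at $w^T$. Then $w^T+s\varphi$ satisfies (2.1), with the same $\lambda=\lambda(T)$, up to an error $O(s^2)$ in $C^1$.

Its coordinates $(T^s,Z^s)$, taken with $b=0$, tend to $(T,Z(T))$ as $s\to0$. They satisfy (E3)–(E5) exactly. They satisfy (E1), (E2) and (E6) up to $O(s^2)$; for (E6), use the left side of (3.3). Since (4.3) is a contraction, $Z^s=Z(T^s)+O(s^2)$.

The $\kappa$-component of this relation gives $\lambda(T)=\lambda(T^s)+O(s^2)$. Since $\lambda'(T)\ne0$, we get $T^s=T+O(s^2)$, and hence $Z^s=Z(T)+O(s^2)$. By (3.1), $\varphi=0$ outside the discs. Unique continuation gives $\varphi\equiv0$. ∎

## 7. Existence

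The curve $w^T$ exists for every balanced non-degenerate critical point. By Section 6, concentration at $q$ occurs exactly when $\kappa(T)>0$ for large $T$. We now compute the sign of $\kappa$.

Sum (2.4) over $j$ and use (E5). With $C_*=2\sum_je^{2\tau_j^*}\int e^{U_1+U_2}>0$, we get
$$(C_*+o(1))\kappa=2\pi\sum_j\beta_{1j}\beta_{2j}-\sum_ia_i\int_{\Omega\setminus\bigcup B_j}f_{i'}-\sum_{i,j}\int_{B_j}f_{i'}\,r\partial_rh_{ij}+\sum_j\int_{\partial B_j}F.\tag{7.1}$$
Also $\operatorname{div}((x-q_j)e^{\Phi_i})=e^{\Phi_i}(r\partial_rR_{ij}-a_i)$. In the two cases of Section 1 where $D_i$ is finite, this gives
$$a_iD_i=a_i\int_{\Omega_0}e^{\Phi_i}+\sum_j\Big({\rm p.v.}\!\int_{B(q_j,1)}e^{\Phi_i}r\partial_rR_{ij}-\int_{\partial B(q_j,1)}e^{\Phi_i}\Big).\tag{7.2}$$

### Proof of Theorem 2

Here $a_1<2<a_2$. Choose $\gamma$ so small that $a'=a-3\gamma$ satisfies $2a'>a_1$. Then also $1+a'>a_1$. By (6.1),
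$$\|g_{ij}(t)\|\le C\min(e^{2t},e^{-a_1t}),\qquad\phi=O(e^{-a_1T}),\qquad\mu_{ij}^\perp=O(Te^{-aT}).$$

Let $\tilde Y$ be the deviation formed with the whole sources $g_{ij}$, extended by zero beyond $T_j$. It is exponentially small. Inserted in the limit system, it leaves an error $O(Te^{-aT})$ in (E3)–(E6). Its error in (E1) is at most
$$C\int_{-\infty}^{T_j}(e^{-t}+e^{\gamma t})\min(e^{2t},e^{-at})e^{t-T_j}\,dt+C\int_{T_j}^\infty e^{(\gamma-a+o(1))t}\,dt=O(e^{-(a-2\gamma)T}).$$
Lemma 5 then gives $\tilde Y=O(e^{-a'T})$. Hence $\beta_{1j}\beta_{2j}=o(e^{-a_1T})$ and $\|V_{ij}^\perp\|\le C(e^{-a'T}+r)$.

The function $r\partial_rh_{ij}$ is $O(r)$ and has zero circular means. So only $g^\perp$ contributes to the disc integrals in (7.1). The region $t<0$ contributes $O(e^{-(1+a')T})$. For $t\ge0$, the integrand multiplied by $e^{a_1T}$ is at most $Cr^{1+a'-a_1}$, which is integrable against $dt=dr/r$.

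Locally uniformly away from $q$, we have $e^{a_1T}f_2\to Ae^{\Phi_1}$ for some $A>0$, and $e^{a_1T}f_1\to0$. Also $\nabla h_{ij}\to\nabla R_{ij}$. Dominated convergence and (7.2) give
$$e^{a_1T}\kappa(T)\to-a_1AD_1/C_*.$$
This proves the criterion.

*Examples.* Suppose $N_2>2N_1$, so that $m=m_1\in(2,3)$. Fix the first vortex set and the points $q_1,q_3,\dots,q_k$. Let $q_2=q_1+s$ with $s\downarrow0$. Rescaling by $s$ shows that $s^{2m-2}D_1$ tends to a positive multiple of the finite-part integral
$${\rm f.p.}\!\int_{\mathbb C}|z|^{-m}|z-1|^{-m}\,d^2z=\pi\,\frac{\Gamma(1-m/2)^2\,\Gamma(m-1)}{\Gamma(m/2)^2\,\Gamma(2-m)}<0.$$
The equality is the classical Riesz composition formula for $1<m<2$, continued analytically in $m$ (see [5] for finite parts). Fix $s$ with $D_1<0$.

The quantity $D_1$ does not involve the second vortex set, which we now choose. Note that $N_2>2k$. Fix $N_2-2k$ of its points away from $q$. Near each $q_j$, in the coordinate $z=x-q_j$, place two more at the roots of
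$$1+\xi_jz-z^2/(\eta e^{s_j}),\qquad\xi_j\in\mathbb C,\quad s_j\in\mathbb R.$$
As $\eta\downarrow0$, near $q_j$ we have
$$u_{0,2}=2\ln\eta+2s_j+2\ln|1+\xi_jz-z^2/(\eta e^{s_j})|+v_j(z)+o(1).$$
Here $v_j$ is a fixed smooth function, and the error is small in $C^2$, uniformly for bounded $(\xi_j,s_j)$.

Impose the equations $\nabla\mathcal G(q)=0$ and $R_{2j}(q_j)-(a_2/a_1)R_{1j}(q_j)=2\ln\eta$. They form an $o(1)$ perturbation of an invertible real affine system for $(\xi_j,s_j)$. By Brouwer's theorem they have a bounded solution, and then $q$ is a balanced critical point.

Finally, $\eta\nabla^2\mathcal G(q)$ equals, up to $o(1)$, the block-diagonal matrix formed by the Hessians of $-(2/m_2)e^{-s_j}\operatorname{Re}z^2$. So $q$ is non-degenerate for small $\eta$. ∎

### Proof of Theorem 3

The function $\mathcal G$ is invariant under $x\mapsto\mathrm ix$, and $\Delta\mathcal G(0)<0$. So $0$ is a non-degenerate critical point. It is balanced because $k=1$ and $N_1=N_2=2$.

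The functions $e^{\Phi_1}$ and $e^{\Phi_2}$ are multiples of $|\wp-\pi|^2$ and $|\wp+\pi|^2$. Let $\zeta_W$ be the Weierstrass zeta function. For real $b$, the function $\zeta_W(x)+bx$ has derivative $b-\wp$ and periods $\pi+b$ and $\mathrm i(b-\pi)$. By Stokes' theorem,
$$\int_{\Omega\setminus B(0,\eta)}|\wp-b|^2=\pi\eta^{-2}+b^2-\pi^2+o(1).$$
Hence $D_1=D_2=0$.

Rescale as in Section 2 and drop the index $j$. Subtract a constant from $\Phi_i$ and $R_i$ so that $R_i(0)=0$. Then
$$R_i=r^2\psi_i(\theta)+O(r^4),$$
where $\psi_1=-\psi_2$ is a non-zero multiple of $\cos2\theta$. By uniqueness in Lemma 7, $w^T$ is even. So $x_1=0$, and only even Fourier modes occur.

We have $U_1=U_2=U=-2\ln(1+|y|^2/8)$. Put $\delta=e^{-T}$, so that $r=\delta e^t$. "In the neck" will mean in the limit $t\to\infty$, $T-t\to\infty$. By (6.1) and (E5), $\|g_i\|\le Ce^{-2|t|}$, while $\phi_i$ and $\beta_i$ are $O(\delta^2)$.

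*The non-radial part.* Let $v_i=\mathcal Kg_i^\perp$, with $g_i$ extended by zero. The last sum in (3.2) is $O(r^2)$, and $e^{-2|t|}r^2\le\delta^2$. So (E1) and (6.1) give, uniformly on $\mathbb R$,
$$g_i^\perp=e^{2t+U}v_{i'}+O(\delta^2)+o(1)\sup\|v\|.$$
Consider the operator $v\mapsto\big(v_i-\mathcal K(e^{2t+U}v_{i'})\big)_i$ on bounded continuous $\mathcal A$-valued pairs with modes $|l|\ge2$. It is the identity minus a compact operator, and it is injective by (L2). Hence $v$ and $g^\perp$ are $O(\delta^2)$, and $\mu_i=4+O(\delta^2)$.

Put $A_i=\exp(2T+[V_i(T)]_0)=(64+o(1))\delta^2$. The formulas for $O_i$ and $H_i$, together with evenness, give
$$e^{w_i}=A_ie^{\Phi_i}(1+O(\delta^2))\ \text{ on }\Omega_0,\qquad|H_i^\perp-R_i|+|r\partial_r(H_i-R_i)|\le C\delta^2r^2.$$
In the neck, $g_i^\perp=64\delta^2(\psi_{i'}+o(1))$. Applying $\mathcal K$ gives $v_i=16\delta^2(\psi_{i'}+o(1))$ there.

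*The radial part.* Integrating $[V_i]_0''=-[g_i]_0$ from $t=T$ gives
$$e^{2t+[V_i]_0}=A_ir^{-2}e^{\rho_i},\qquad\rho_i=\beta_i(T-t)-\int_t^T(t'-t)[g_i]_0\,dt'.$$
So $\rho_i=O(\delta^2r^{-2})$ for $0\le t\le T$. In the neck, $\rho_i=(-16+o(1))\delta^2r^{-2}$.

*Conclusion.* Combining the two parts,
$$(e^{2t+V_i})^\perp=A_ir^{-2}\big[(e^{R_i})^\perp+\delta^2\vartheta_i\big]\qquad(0\le t\le T).$$
Here $\vartheta_i$ is bounded, and $\vartheta_i\to16(\psi_{i'}-\psi_i)$ in the neck. Multiply by $r\partial_rH_i$ and integrate. The region $t<0$ contributes $O(\delta^4)$, so
$$\int_{B(0,1)}e^{w_i}r\partial_rH_i=A_i\,{\rm p.v.}\!\int_{B(0,1)}e^{\Phi_i}r\partial_rR_i+2^{11}T\delta^4\Big(\int_0^{2\pi}(\psi_{i'}-\psi_i)\psi_i\,d\theta+o(1)\Big).$$
The terms containing $\lambda$ on the right of (7.1) are $o(\kappa)$. Therefore (7.1) and (7.2) give
$$(C_*+o(1))\kappa=-2\sum_iA_iD_i+2^{11}T\delta^4\Big(\int_0^{2\pi}(\psi_1-\psi_2)^2\,d\theta+o(1)\Big).$$
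Since $D_1=D_2=0$ and $\psi_1\ne\psi_2$, we obtain $\kappa\sim cTe^{-4T}$ with $c>0$. ∎
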